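# A short proof of the stratified hom-basis theorem, with a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussent, Liu and Malbos state that if every stratum of a normalized stratified presentation of a linear monoidal category is left-monomial and confluent, then the irreducible monomials form a basis of every hom-space. We give a one-page proof from first principles, with no analysis of branchings. One definition needs a correction: with "active contexts" as printed, the statement is false. We prove it for two repairs of that definition, and we determine exactly when the unrepaired construction gives a basis at every stage.

## 1. Introduction

**Previous work.** Bases of presented algebras are classically obtained from Bergman's diamond lemma [B]. Versions for linear monoidal categories appear in [D, E, S, BS], among others.

Gaussent, Liu and Malbos [GLM] split the relations into strata and normalize each stratum with respect to the earlier ones. Their main theorem (Theorem 4.1.9) says that confluence then needs to be checked only inside each stratum. To my knowledge, theirs is the only proof so far. It uses:

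- a factorization lemma for 3-cells (2.1.12);
- a classification of local branchings, a critical branching lemma over rings, and Newman's lemma (2.2.2–2.2.3);
- a basis theorem for convergent systems (2.2.6);
- a three-case simulation lemma (4.1.5);
- lemmas on Tietze equivalence and modularity of confluence (4.1.7–4.1.8).

**What is new.**

1. *A short proof* (§3). It uses none of the results above and no diamond lemma. It needs one elementary lemma, proved here, and one cancellation of leading terms.
2. *A necessary correction* (§5). The printed statement cannot be proved verbatim, because it already fails for the relations $x^2=1$, $x^3=0$. A second example shows that it still fails if all sources are irreducible for the earlier strata. Theorem 1 therefore changes the definition of active contexts. The other hypotheses and the conclusion are those of [GLM], with no restriction on the ground domain or on the numbers of strata, generators and rules.
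3. *The range of validity of the printed definition.* We give a necessary and sufficient condition for it to yield a basis at every stage (Proposition 3), and two practical sufficient conditions (Theorem 1(c) and Proposition 4).

I do not re-examine the computations in [GLM] for the $q$-Schur category.

**The idea.** Normal form for the earlier strata is a linear projection $N$. Suppose that $N$ sends every consequence of the relations into the ideal $J$ generated by the new stratum alone. Then an irreducible consequence $f$ satisfies $f=Nf\in J$, so $f=0$ because that stratum is confluent. When fewer contexts are used, one cancellation of leading terms replaces this line.

**Credit.** Lemma 2 is standard. Treating normal forms as projections goes back to [B] and is developed by Berger and Chenavier [Be, Ch]. The cancellation is modelled on a criterion from commutative algebra for a union of Gröbner bases to be a Gröbner basis; see [Co], [HS, Lemma 4.1] and [CS]. Normalizing the multiples of a relation is akin to saturation [MR] and normalized completion [M].

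## 2. The statement

### Monomials and rewriting

Fix a commutative integral domain $\mathbf k$, generating objects and generating morphisms. Objects are words in the generating objects.

A *monomial* is a composable sequence of layers $u\otimes\varphi\otimes v$, where $\varphi$ is a generating morphism and $u,v$ are objects. Empty sequences are identities. No interchange law is imposed, and composition is written from left to right. Let $V$ be the family of free $\mathbf k$-modules on the monomials with given source and target. All linear algebra is done in one hom-space at a time.

A *context* is an expression $C=h\,(u\otimes\square\otimes v)\,h'$, where $h,h'$ are monomials. Contexts act linearly by substitution, $f\mapsto C[f]$, and they compose. The *trivial* context is $\square$. For $S\subseteq V$, the elements $C[s]$ with $s\in S$ are the *instances* of $S$. Their span $\langle S\rangle$ is stable under contexts.

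Fix a *monomial order*: a well-order $\prec$ on the monomials of each hom-space such that $m\prec m'$ implies $C[m]\prec C[m']$. Leading monomials then satisfy $\operatorname{lm}C[f]=C[\operatorname{lm}f]$. We regard $\operatorname{lm}0$ as smaller than every monomial.

We record a rule $\ell\to t$ by its relation $\ell-t$. A left-monomial rule compatible with the order is then the same thing as a *monic* element, one with leading coefficient $1$.

Let $S$ be a set of monic elements. A monomial is *$S$-reducible* if it is the leading monomial of an instance of $S$. Contexts preserve reducibility. Write $\operatorname{Irr}(S)$ for the set of irreducible monomials, denoted $\mathrm{Nf}_m$ in [GLM], and $W_S$ for its span.

A *rewriting step* is
$$f\longrightarrow f-cg,$$
where $g$ is an instance of $S$ and $c\neq0$ is the coefficient of $\operatorname{lm}g$ in $f$. This agrees with [GLM, Remark 2.1.10]. The normal forms are the elements of $W_S$. The set $S$ is *confluent* if any two rewriting sequences from the same element can be continued to a common element.

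### Stratified normalization

A *stratified presentation* of a linear monoidal category $\mathcal C$ is a sequence $R_1,\dots,R_n$ of sets of nonzero relations with
$$\mathcal C=V/\langle R_1\cup\dots\cup R_n\rangle .$$
Thus the interchange relations are counted among the rules, as in all the hom-basis computations of [GLM]. Otherwise both sides of an interchange relation could be irreducible.

A *normalization* $S_1,\dots,S_n$ is built as follows [GLM, 4.1.3]. Put $S_1=R_1$. Given $Y_i=S_1\cup\dots\cup S_i$, choose a $Y_i$-normal form $f{\downarrow}$ for every $f$. Each $r\in R_{i+1}$ has a family $A(r)$ of *active* contexts, discussed below.

Form the nonzero elements $C[r]{\downarrow}$ for $r\in R_{i+1}$ and $C\in A(r)$. Divide each by its leading coefficient when that is a unit, and orient it by the order. The stratum $S_{i+1}$ is obtained by pruning this list, in such a way that each discarded element is a scalar multiple of an instance of a retained one. This is the role of $\min_{\sqsubseteq}$ in [GLM].

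We use only two properties of the construction.

- **(N1)** Every element of $S_{i+1}$, and hence every instance of $S_{i+1}$, is congruent modulo $\langle Y_i\rangle$ to a unit multiple of an instance of $R_{i+1}$.
- **(N2)** If $r\in R_{i+1}$ and $C\in A(r)$, then $C[r]{\downarrow}\in\langle S_{i+1}\rangle$.

In [GLM] the two sides of a rule are normalized separately. This does not affect (N1), and we use (N2) only after showing that $\downarrow$ is linear.

### Active contexts

Here reducibility refers to $Y_i$. A context $h\,(u\otimes\square\otimes v)\,h'$ is *normal* if $h$ and $h'$ are irreducible. For a rule with source $\ell$, the *printed family* of [GLM, 2.1.13] consists of

- the contexts $u\otimes\square\otimes v$, if $\ell$ is reducible;
- the normal contexts $C$ with $C[\ell]$ reducible, if $\ell$ is irreducible.

The worked examples of [GLM] also use the trivial context. Even with it, the printed family can be too small (§5).

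**Definition.** The family $A(r)$ is *sufficient* if it contains the trivial context and satisfies at least one of the following conditions.

- **(a)** It contains every normal context $C$ such that $C[r]\notin W_{Y_i}$.
- **(b)** It contains every context $C$ such that $C[\operatorname{lm}r]$ is reducible.
- **(c)** It contains every normal context $C$ such that $C[\operatorname{lm}r]$ is reducible, and every element of $Y_i$ has at most two terms.

Conditions (a) and (b) are two ways to repair the second printed clause, now applied to all rules. Condition (a) tests the whole relation instead of its source. Condition (b) drops normality; for a rule oriented by the order, it names exactly the contexts that [GLM, Lemma 4.1.5] claims to handle. In (c), the contexts are the printed ones whenever the source is the leading term and is irreducible.

**Theorem 1 (stratified hom-basis theorem).** *Let $R_1,\dots,R_n$ be a stratified presentation of $\mathcal C$, and let $\prec$ be a monomial order compatible with $R_1$. Let $S_1,\dots,S_n$ be a normalization formed with sufficient families. If every $S_i$ is left-monomial and confluent, then $\operatorname{Irr}(S_1\cup\dots\cup S_n)$ is a hom-basis of $\mathcal C$.*

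The hypotheses make every $S_i$ a set of monic elements. The relations in $R_2,\dots,R_n$ need not be monic or oriented by the order.

## 3. The proof

**Lemma 2.** *Let $S$ be a set of monic elements.*

1. *Every $f$ rewrites to an element of $W_S$. Rewriting $f$ uses only instances with leading monomial $\preceq\operatorname{lm}f$. It preserves the leading term of $f$ if $\operatorname{lm}f$ is irreducible.*
2. *$S$ is confluent if and only if $\langle S\rangle\cap W_S=0$. In that case every nonzero element of $\langle S\rangle$ has an $S$-reducible leading monomial.*

*Proof.* (1) A step removes one reducible monomial and otherwise changes only smaller monomials. If we always remove the largest reducible monomial, the process stops, since $\prec$ is a well-order.

(2) If $S$ is confluent, every $f$ has a unique normal form $\nu(f)$. Let $g$ be an instance, and let $c$ be the coefficient of $\operatorname{lm}g$ in $f$. For any $\lambda\in\mathbf k$, both $f$ and $f+\lambda g$ rewrite to $f-cg$ in at most one step. Hence $\nu$ is constant on cosets of $\langle S\rangle$. So $f\in\langle S\rangle\cap W_S$ gives $f=\nu(f)=\nu(0)=0$.

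Conversely, two normal forms of one element differ by an element of $\langle S\rangle\cap W_S$. The last assertion follows from (1). ∎

**Proof of Theorem 1.** Put $K_i=\langle R_1\cup\dots\cup R_i\rangle$. By (N1), $\langle Y_i\rangle\subseteq K_i$. By Lemma 2, $V=\langle Y_i\rangle+W_{Y_i}$. So $\operatorname{Irr}(Y_i)$ spans $V/K_i$, and it is a basis exactly when
$$K_i\cap W_{Y_i}=0. \tag{$H_i$}$$

Lemma 2 gives $(H_1)$. Assume $(H_i)$, and write
$$Y=Y_i,\qquad R=R_{i+1},\qquad S=S_{i+1},\qquad J=\langle S\rangle .$$
Let $\equiv$ denote congruence modulo $K_i$. Since $V=K_i\oplus W_Y$, the map $\downarrow$ is the linear projection $N$ onto $W_Y$ along $K_i$. By Lemma 2(1), for $f\ne0$,
$$\operatorname{lm}Nf=\operatorname{lm}f\ \text{ if $\operatorname{lm}f$ is $Y$-irreducible},\qquad \operatorname{lm}Nf\prec\operatorname{lm}f\ \text{ otherwise}. \tag{1}$$

Call $f$ **good** if $f\equiv g$ for some $g\in J$ that is zero or has a $Y$-irreducible leading monomial. Scalar multiples of good elements are good. If $Nf\in J$, then $f$ is good.

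**Step 1: every instance $C[r]$ of $R$ is good.**

If $C$ is active, then $NC[r]\in J$ by (N2). In particular $Nr\in J$.

If $C[\operatorname{lm}r]$ is $Y$-irreducible, then so is $\operatorname{lm}r$. Take $g=C[Nr]\in J$, whose leading monomial is $C[\operatorname{lm}r]$ by (1). These two observations settle case (b).

For the other cases, replace the monomials $h,h'$ of $C$ by $Nh,Nh'$ and expand:
$$C[r]\equiv\sum_j\lambda_j\,C_j[r],\qquad\text{with every }C_j\text{ normal}. \tag{2}$$

In case (c), the normal form of a monomial has at most one term. So the sum has at most one term, and the two observations apply to it.

In case (a), every $NC_j[r]$ lies in $J$. Indeed, if $C_j$ is not active, then $C_j[r]\in W_Y$. This forces $r\in W_Y$, so $r=Nr\in J$ and $NC_j[r]=C_j[r]\in J$. By linearity, $NC[r]\in J$.

**Step 2: if every instance of $R$ is good, then $(H_{i+1})$ holds.**

Suppose $0\neq f\in K_{i+1}\cap W_{Y\cup S}$. Goodness gives $K_{i+1}\subseteq K_i+J$, so $f\equiv g$ for some $g\in J$. Then $Ng=f$, and in particular $g\neq0$. Choose such a $g$ with $m=\operatorname{lm}g$ as small as possible.

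Since $S$ is confluent, $m$ is $S$-reducible by Lemma 2(2). Hence $m\neq\operatorname{lm}f=\operatorname{lm}Ng$, and (1) shows that $m$ is also $Y$-reducible.

Let $e$ be an instance of $S$ with leading monomial $m$. It is good by (N1). Let $e'\in J$ witness this. By (1),
$$\operatorname{lm}e'=\operatorname{lm}Ne'=\operatorname{lm}Ne\prec m .$$
If $c$ is the leading coefficient of $g$, then $g-c(e-e')$ lies in $J$, is congruent to $f$, and has leading monomial smaller than $m$. This contradicts the choice of $g$.

By induction $(H_n)$ holds, which is the theorem. ∎

Condition $(H_i)$ also gives $\langle Y_i\rangle=K_i$ and, by Lemma 2, the confluence of $Y_i$. So Tietze equivalence and modularity of confluence follow as by-products.

## 4. When the printed families work

Nothing below is needed for Theorem 1. In this section the strata $S_i$ are still monic and confluent, but the families need not be sufficient. The first result shows that Step 2 loses nothing.

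**Proposition 3.** *For arbitrary families $A(r)$, in particular the printed ones, the following are equivalent.*

1. *For every $i$, $\operatorname{Irr}(Y_i)$ is a basis of $V/K_i$.*
2. *At every stage, $C[r]$ is good for all $r\in R_{i+1}$ and all $C\notin A(r)$.*

*Proof.* Given $(H_i)$, active contexts yield good elements by (N2). So the second statement implies the first, by Step 2 and induction.

Conversely, assume $(H_i)$ and $(H_{i+1})$. The element $NC[r]$ lies in $K_{i+1}$, so it rewrites to $0$ under $Y\cup S$. Let $g\in J$ be the sum of the multiples of instances of $S$ subtracted along the way. Then $g\equiv C[r]$, and Lemma 2(1) gives
$$\operatorname{lm}g\preceq\operatorname{lm}NC[r]=\operatorname{lm}Ng .$$
By (1), $g$ is zero or has a $Y$-irreducible leading monomial. ∎

The second result applies when irreducible diagrams stay irreducible after a fixed generator is placed beside them. Interchange rules are oriented as in [GLM]: a layer on the left followed by a layer on the right is reducible.

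**Proposition 4.** *Suppose that the families contain the printed ones, and that:*

- *$R_1$ contains the interchange rules;*
- *for $i\geq1$, the source monomial of each rule of $R_{i+1}$ is $Y_i$-irreducible and is not an identity;*
- *for some generator $\varphi:p\to q$, the contexts $E=(p\otimes\square)(\varphi\otimes 1)$ and $q\otimes\square$ preserve $Y_i$-irreducibility for every $i$.*

*Then $\operatorname{Irr}(Y_n)$ is a hom-basis of $\mathcal C$.*

*Proof.* Assume $(H_i)$ and use the notation of §3. Let $r\in R$, and let $C=h\,(u\otimes\square\otimes v)\,h'$ be normal. The context
$$C'=E[h]\,(q\otimes u\otimes\square\otimes v)\,(q\otimes h')$$
is normal. It is active, because an interchange rule applies to $\varphi$ and the first layer of the source of $r$.

By interchange, $C'[r]\equiv E[C[r]]$. Since $E$ preserves $W_Y$, we get $E[NC[r]]=NC'[r]\in J$. By (2), $E[Nf]\in J$ for every $f\in K_{i+1}$.

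If also $f\in W_{Y\cup S}$, then $E[f]\in J\cap W_S=0$. Contexts are injective, so $f=0$. ∎

## 5. Counterexamples to the printed statement

Both examples work over any $\mathbf k$. There is one generating object $o$, and all generating morphisms are endomorphisms of $o$. Write $t_j$ for the generator $t$ on strand $j$, so that monomials are words in the letters $t_j$.

Order words by length and then lexicographically. Here $t_j\succ t'_l$ if $j<l$, and letters on the same strand are compared by a fixed order on the generators. This is a monomial order. It is compatible with the interchange rules $t_jt'_l\to t'_lt_j$ for $j<l$.

**Example 5 (a reducible source).** Take one generator $x$. Let $R_1$ consist of the interchange rules and $x^2\to1_o$, and let $R_2=\{x^3\to0\}$.

On $d$ strands, the $R_1$-irreducible words are $x_d^{\epsilon_d}\cdots x_1^{\epsilon_1}$ with $\epsilon_j\in\{0,1\}$. They form a basis of the quotient by $R_1$, which is the group algebra of $(\mathbb Z/2)^d$. So $R_1$ is confluent by Lemma 2.

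The source $x^3$ is reducible, so the printed family consists of the contexts $u\otimes\square\otimes v$, including the trivial one. Hence $S_2=\{x\to0\}$, which is left-monomial and confluent.

All the printed hypotheses hold. Yet $1_o$ is irreducible, while $1_o=x^4=0$ in $\mathcal C$. A sufficient family would contain $\square\,x$, which produces the missing rule $1_o\to0$.

**Example 6 (an irreducible source).** Take generators $a\succ b\succ c\succ z\succ y\succ x$. Let $R_1$ consist of the interchange rules, the rules $t\otimes o\to0$ and $o\otimes t\to0$ for every generator $t$, and
$$ax\to b,\qquad bx\to0,\qquad xy\to y-z,\qquad xz\to y-z,$$
$$by\to c,\qquad bz\to c,\qquad az\to ay-c .$$

On two or more strands, only the identity is irreducible, and it occurs in no instance of a rule. So $R_1$ is confluent there by Lemma 2.

On one strand we use Bergman's diamond lemma [B]: monic rules on words that decrease a monomial order are confluent if all overlap and inclusion ambiguities resolve. The only ambiguities are $axy$, $axz$, $bxy$ and $bxz$. The first two reduce to $c$ both ways, and the last two reduce to $0$ both ways. So $R_1$ is confluent.

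Let $R_2=\{a\to-b\}$, so that $r=a+b$. Its source is its leading monomial and is $R_1$-irreducible. Use the printed family together with the trivial context. Contexts on two or more strands contribute $0$. On one strand, a nontrivial normal context $C=h\,\square\,h'$ is active exactly when $h'$ begins with $x$ or $z$.

- If $h'=xw$, then $w$ does not begin with $y$ or $z$, and $C[r]\equiv h\,b\,w$. This word reduces to $0$ if $w$ begins with $x$, and is irreducible otherwise.
- If $h'=zw$, then $C[r]\equiv h\,ay\,w$, which is irreducible.

Therefore
$$S_2=\{a\to-b,\quad b\to0,\quad ay\to0\}.$$
Every monomial occurring in an element of $\langle S_2\rangle$ contains $a$ or $b$, and so is $S_2$-reducible. Hence $S_2$ is confluent by Lemma 2.

Again the printed hypotheses hold, and $c$ is irreducible. But in $\mathcal C$ we have $b=(a+b)x=0$, and so $c=by=0$.

This example shows that the two-term condition in (c) cannot be dropped. It also locates the gap in [GLM]. The proof of Lemma 4.1.5 reduces to active contexts by normalizing the context. Here $\square\,xy$ normalizes to $\square\,y-\square\,z$, and $\square\,y$ is not active. Repair (a) adds the context $\square\,y$, and repair (b) adds $\square\,xy$.
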